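\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\subjclass[2020]{37D20, 37A35, 37C15, 37D40, 46E35}
\keywords{Besov space, Anosov flow, Ornstein isomorphism, rigidity, geodesic flow}

\title{Smooth and exotic Besov isomorphisms of Anosov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{abstract}
By Ornstein theory, mixing volume preserving Anosov systems with the same entropy are measurably isomorphic. We show that an arbitrarily small amount of Besov regularity destroys this flexibility. A measurable isomorphism between contact Anosov flows with $C^1$ splitting that belongs to $B^s_{p,q}$ for some $s>0$ agrees almost everywhere with a $C^1$ diffeomorphism. In particular two closed negatively curved surfaces whose geodesic flows are isomorphic by such a map are isometric. For an area preserving Anosov diffeomorphism of the $2$-torus the same rigidity holds exactly when the map is not smoothly conjugate to a linear one. Linear maps have exotic, discontinuous Besov automorphisms.
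\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Smania \cite{smania-besov} built Besov spaces $\mathcal{B}^s_{p,q}$ out of a nested sequence of partitions, a good grid, and proved in \cite{smania} that the classical Besov spaces of small smoothness arise in this way. Such spaces remember very little geometry, since each of them has an isometric copy on the interval \cite[Section 5]{smania}. The exotic spaces of \cite[Section 7]{smania} point in the opposite direction. There the grid comes from an expanding circle map and, thanks to the theorem of Shub and Sullivan \cite{shusu}, the Besov space with $p\neq q$ detects the smooth structure of the map.

We ask which of these two behaviours prevails for invertible hyperbolic dynamics, where measurable isomorphisms are abundant.

\subsection{Besov maps}
Let $M$ and $M'$ be closed connected Riemannian manifolds with smooth positive probability measures $m$ and $m'$. For a Borel map $h\colon M\to M'$ put
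$$\osc_h(t)=t^{-\dim M}\iint_{d(x,y)\leq t} d(hx,hy)\,dm(x)\,dm(y).$$
One always has $\osc_h(t)\to 0$ as $t\to 0$. We call $h$ a {\bf Besov map} if
\begin{equation}\label{dini}
\int_0^1 \osc_h(t)\,\frac{dt}{t}<\infty .
\end{equation}
This is the Besov condition with $s=0$ and $p=q=1$, written with differences. Embed $M'$ in some $\mathbb{R}^N$. Then (\ref{dini}) holds as soon as the coordinates of $h$ belong to a classical space $B^s_{p,q}(M)$ with $s>0$ and $p,q\in[1,\infty]$, for instance to some $H^s(M)$. It also holds for the classic or exotic spaces of any good grid with thin boundaries (Lemma \ref{grid}). A Besov map may be discontinuous everywhere.

\subsection{Anosov systems}
In this paper an {\bf Anosov system} $(M,\phi^t,m)$ is one of the following.
\begin{itemize}
\item[F.] The Reeb flow of a $C^\infty$ contact form $\alpha$, assumed to be Anosov with $C^1$ bundles $E^s$ and $E^u$. Here $m$ is the normalised contact volume and $\omega=d\alpha$.
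\item[D.] The iterates $\phi^t=f^t$, $t\in\mathbb{Z}$, of a $C^\infty$ Anosov diffeomorphism of $\mathbb{T}^2$ that preserves a smooth area $m$. Here $\omega$ is the area form.
\end{itemize}
Type F contains all contact Anosov flows in dimension three \cite{hk}. It also contains the geodesic flows of negatively curved manifolds that are strictly $1/4$-pinched \cite{hp} or locally symmetric. In type D the bundles are $C^{1+\gamma}$ for some $\gamma>0$ \cite{hk}, and we assume that $Df$ preserves their orientations. Replacing $f$ by $f^2$ achieves this and does not affect our results. In both types $m$ is mixing and $\omega$ is an invariant nondegenerate pairing between $E^u$ and $E^s$. See \cite{kh} for the standard facts that we use.

Let $(M',\psi^t,m')$ be a second system of the same type. Its objects carry a prime. A {\it factor map} is a Borel map $h\colon M\to M'$ with $h_*m=m'$ such that, for each $t$, we have $h\phi^t=\psi^th$ almost everywhere. It is an {\it isomorphism} if it is injective on a set of full measure. After a change on a null set, the relation $h\phi^t=\psi^th$ holds for all $t$ on an invariant Borel set $M_0$ of full measure \cite[Proposition B.5]{zimmer}. We only evaluate $h$ on $M_0$.

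\subsection{Comparing Anosov systems}
Anosov systems are Bernoulli. See Ornstein and Weiss \cite{ow}, Ratner \cite{ratner1} and Bowen \cite{bowen}. So by Ornstein \cite{ornstein} two systems of the same type are isomorphic if and only if they have the same entropy. For example the geodesic flows of {\it all} closed surfaces of curvature $-1$ are isomorphic, whatever their genus. Measurable isomorphisms are known to be rigid for other kinds of dynamics, such as horocycle flows (Ratner \cite{ratner2}) and higher rank actions (Katok, Katok and Schmidt \cite{kks}).

Rigidity theorems for Anosov systems start instead from a {\it continuous} conjugacy. Feldman and Ornstein \cite{fo} proved that such a conjugacy between geodesic flows of negatively curved surfaces is differentiable. Hamenst\"adt \cite{ham} and Gogolev and Rodriguez Hertz \cite{grh1,grh3} treated contact flows with $C^1$ or smoother splitting. For type D, de la Llave \cite{llave} proved that an absolutely continuous conjugating homeomorphism is smooth.

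Between these extremes there is a classical theory for Markov shifts. Parry \cite{parry} and Krieger \cite{krieger} found invariants beyond entropy for codes of finite expected length, and Schmidt \cite{schmidt} did so for isomorphisms that preserve stable and unstable sets. That theory gives obstructions to the existence of an isomorphism. Our aim is to show that for smooth systems one can determine {\it the isomorphism itself}.

In Part I we study flows (Theorem \ref{flows} and Corollary \ref{surf}).

\medskip
\noindent{\it Every Besov factor map between contact Anosov flows with $C^1$ splitting agrees almost everywhere with a $C^1$ finite covering. If two closed negatively curved surfaces are not isometric, then no isomorphism between their geodesic flows belongs to any $B^s_{p,q}$ with $s>0$.}
\medskip

In Part II we study diffeomorphisms. There is no contact form to help, and the answer is a dichotomy (Theorem \ref{maps} and Proposition \ref{exotic}).

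\medskip
\noindent{\it Every Besov isomorphism between area preserving Anosov diffeomorphisms of $\mathbb{T}^2$ agrees almost everywhere with a $C^\infty$ diffeomorphism, unless both maps are smoothly conjugate to linear ones. Every linear map has discontinuous Besov automorphisms.}
\medskip

Nothing is assumed about the regularity of $h^{-1}$. In fact we use (\ref{dini}) only to show that $h$ preserves stable and unstable leaves almost everywhere.

Three ingredients are borrowed. The passage from summable coding errors to stable sets goes back to the work on Markov shifts quoted above. The use of the temporal distance as a coordinate is due to Feldman and Ornstein, and was developed in \cite{ham,grh1}. The function $K$ of Section \ref{cocycle} plays the role of the Anosov cocycle of Hurder and Katok \cite{hk}, a relative of which is applied to continuous conjugacies in \cite{grh2}.

The new difficulty is that a measurable map matches these objects only on some set of positive measure, and that it does not see periodic orbits. We show that such a partial matching already makes $h$ {\it linear} in suitable coordinates on the leaves. Linearity then spreads to the whole manifold.

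\vspace{1cm}
\centerline{\bf I. A LITTLE SMOOTHNESS GOES A LONG WAY.}
\addcontentsline{toc}{part}{I. A LITTLE SMOOTHNESS GOES A LONG WAY.}
\vspace{5mm}

\section{Besov maps preserve leaves}

Recall from \cite{smania} that a good grid $\mathcal{P}=(\mathcal{P}^k)_k$ is in particular a nested sequence of finite partitions with $m(Q)\leq\lambda^k$ for $Q\in\mathcal{P}^k$, where $\lambda<1$. The space $\mathcal{B}^s_{p,q}(\mathcal{P})$, with $0<s<1/p$, consists of the sums $\sum_k\sum_{Q\in\mathcal{P}^k}s_Q\,m(Q)^{s-1/p}1_Q$ with coefficients in $\ell^q(\ell^p)$. Let $Q_k(x)$ be the element of $\mathcal{P}^k$ containing $x$. We say that $\mathcal{P}$ has {\it thin boundaries} if for some $C,b>0$
$$m\{x\colon B(x,t)\not\subset Q_k(x)\}\leq C^{k+1}t^b \quad\text{for all } k,t.$$
The grids of \cite[Proposition 2.1]{smania} have this property.

\begin{lemma}\label{grid}
If $\mathcal{P}$ has thin boundaries and the coordinates of $h$ belong to $\mathcal{B}^s_{p,q}(\mathcal{P})$, then $h$ is a Besov map.
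\end{lemma}
\begin{proof}
The terms of level $k$ add up to a function of $L^p$ norm $O(\lambda^{sk})$. So each coordinate of $h$ is within $O(\lambda^{sk})$ in $L^1$ of a function that is constant on the elements of $\mathcal{P}^k$. By truncation we can take these functions uniformly bounded. Hence $\osc_h(t)=O(\lambda^{sk}+C^kt^b)$. Taking $k$ close to a small multiple of $\log(1/t)$ we get $\osc_h(t)=O(t^c)$ for some $c>0$.
\end{proof}

For $*\in\{s,u\}$ let $W^*(x)$ be the strong stable or unstable leaf of $x$, and let $W^*_r(x)$ be the ball of radius $r$ in it. On the set of pairs $(x,y)$ with $y\in W^*_r(x)$ consider the measure
$$d\theta^*_r(x,y)=d\mathrm{vol}_{W^*(x)}(y)\,dm(x).$$
Since the foliations are $C^1$, both marginals of $\theta^*_r$ are bounded by a multiple of $m$.

\begin{definition}
A factor map $h$ {\bf preserves leaves} if $hy\in W^*(hx)$ for $\theta^*_r$-almost every $(x,y)$, for all $r>0$ and $*\in\{s,u\}$.
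\end{definition}

\begin{proposition}\label{leaves}
Every Besov factor map preserves leaves.
\end{proposition}
\begin{proof}
Let $\theta$ be a measure on $\{d(x,y)\leq t\}$ whose marginals are at most $Cm$. Average the inequality $d(hx,hy)\leq d(hx,hz)+d(hz,hy)$ over $z\in B(x,t)\subset B(y,2t)$. We get
$$\int d(hx,hy)\,d\theta\leq C'\osc_h(2t),$$
where $C'$ depends only on $C$ and $(M,m)$. Apply this to the image of $\theta^s_r$ under $\phi^n\times\phi^n$. Its marginals are bounded independently of $n$, and it lives on pairs at distance at most $C_r\mu^n$, for some $\mu<1$. Therefore
$$\int\sum_{n\geq0}d(\psi^nhx,\psi^nhy)\,d\theta^s_r\leq C'\sum_{n\geq0}\osc_h(2C_r\mu^n).$$
The last series converges by (\ref{dini}), because $t^{\dim M}\osc_h(t)$ is nondecreasing. So $d(\psi^nhx,\psi^nhy)\to0$ almost surely, that is, $hy\in W^s(hx)$. Reverse time for the unstable leaves.
\end{proof}

\section{Product pieces}

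\subsection{Product charts}
Fix a point of $M$ and identify small neighbourhoods of it in its unstable and stable leaves with balls $U,V\subset\mathbb{R}^k$. Here $k=\dim E^u=\dim E^s$.

In type F let $\sigma(u,v)$ be the point where the local stable leaf of $u$ meets the local weak unstable leaf of $v$. Define a small number $S(u,v)$ and a map $\Phi$ by
$$\phi^{S(u,v)}\sigma(u,v)\in W^u_{loc}(v),\qquad \Phi(u,v,t)=\phi^t\sigma(u,v).$$
Then $S$ is $C^1$, and $\Phi$ is a $C^1$ local diffeomorphism on $U\times V\times\mathbb{R}$ which is injective for small $|t|$. The stable plaques are the level sets of $(u,t)$. The unstable plaques are the level sets of $(v,t-S(u,v))$.

In type D let $\Phi(u,v)$ be the point of $W^s_{loc}(u)\cap W^u_{loc}(v)$. This is a $C^{1+\gamma}$ chart. We orient it positively and define a H\"older function $S$ by
$$\Phi^*\omega=e^{S}du\wedge dv.$$

In both cases we call $\Phi$ a {\it product chart}. For a function $F$ on $U\times V$ write
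$$\square F(u_0,u;v_0,v)=F(u,v)-F(u,v_0)-F(u_0,v)+F(u_0,v_0).$$

\begin{lemma}\label{mixed}
In type F the mixed derivative $\partial_u\partial_vS=\partial_v\partial_uS$ exists and is continuous. It equals the invertible matrix $\omega(\partial_u\Phi,\partial_v\Phi)$.
\end{lemma}
\begin{proof}
The form $\Phi^*\alpha$ equals $1$ on $\partial_t$ and vanishes on stable and unstable plaques. So $\Phi^*\alpha=dt-\partial_uS\,du$. By Stokes' theorem for $C^1$ surfaces, $\square S(u_0,u;v_0,v)$ is the integral of the continuous form $\Phi^*\omega$ over the product of segments $[u_0,u]\times[v_0,v]$. This gives the formula. The matrix is invertible because $\partial_v\Phi$ is a frame of $E^s$, while $\partial_u\Phi$ is a frame of $E^u$ modulo the Reeb field.
\end{proof}

\subsection{A piece where the map is a product}
For $G\subset U\times V$ we use the slices $G_u=\{v\colon(u,v)\in G\}$ and $G^v=\{u\colon(u,v)\in G\}$. Let $G^*$ be the set of $(u,v)\in G$ such that $v$ is a density point of $G_u$ and $u$ is a density point of $G^v$. Put $G^{**}=(G^*)^*$. Both sets have full measure in $G$. Lebesgue measure is denoted by $|\cdot|$.

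\begin{proposition}\label{piece}
Let $h$ be a factor map that preserves leaves. In type D assume that $h$ is an isomorphism. Then there are product charts $\Phi$, $\Phi'$, a compact set $G\subset U\times V$ with $|G|>0$, and continuous functions $H_1(u)\in U'$, $H_2(v)\in V'$, $\tau_1(u),\tau_2(v)\in\mathbb{R}$ on the projections of $G$, such that the following holds for $(u,v)\in G$.
\begin{itemize}
\item[A.] In type F we have $h\Phi(u,v,t)=\Phi'(H_1u,H_2v,t+\tau_1(u))$ for all $t$. In type D we have $h\Phi(u,v)=\Phi'(H_1u,H_2v)$.
\item[B.] We have $S'(H_1u,H_2v)=S(u,v)+\tau_1(u)+\tau_2(v)$.
\item[C.] In type D each $H_i$ is injective, and $|H_iE|=\int_Ee^{-\tau_i}$ for every Borel subset $E$ of its domain.
\end{itemize}
In particular, whenever the four corners lie in $G$,
\begin{equation}\label{match}
\square S'(H_1u_0,H_1u;H_2v_0,H_2v)=\square S(u_0,u;v_0,v).
\end{equation}
\end{proposition}

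\begin{proof}
It is enough to find a Borel set $G$ and Borel functions. Lusin's theorem then gives compactness and continuity.

\medskip
\noindent{\it Step I.} Let $F$ be a Borel function on a set $G$ of positive measure. Suppose that for almost every $u$ it takes only countably many values on $G_u$, outside a null set. Then $F$ depends only on $u$ on some subset of $G$ of positive measure. Indeed, the triples $(u,v,\bar v)$ with $v,\bar v\in G_u$ and $F(u,v)=F(u,\bar v)$ form a set of positive measure, and by Fubini's theorem we can fix $\bar v$. The same holds with $u$ and $v$ exchanged.

\medskip
\noindent{\it Step II.} Consider type F. Fix $\Phi$, and choose $\Phi'$ such that
$$h\Phi(u,v,0)=\Phi'(a(u,v),b(u,v),c(u,v))$$
on a set $G$ of positive measure, with $a,b,c$ Borel. Since $h$ preserves leaves and commutes with the flows, for almost every $u$ it sends almost all of the plaque $\Phi(\{u\}\times V\times\{0\})$ into one stable leaf. The preimage of a leaf under $\Phi'$ is a countable union of plaques. So Step I applies to $(a,c)$. Shrinking $G$ we get $a=H_1(u)$ and $c=\tau_1(u)$.

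In the same way, for almost every $v$ the points
$$h\Phi(u,v,S(u,v))=\Phi'(a,b,c+S(u,v))$$
lie in one unstable leaf for almost every $u\in G^v$. So Step I applies to the pair $(b,\,c+S-S'(a,b))$. On a smaller $G$ this pair has the form $(H_2(v),-\tau_2(v))$. This proves A and B.

\medskip
\noindent{\it Step III.} Consider type D. The argument of Step II, without the time coordinate, gives A. We may assume that $h$ is injective on $\Phi(G)$, so each $H_i$ is injective on slices of $G$. By Fubini's theorem there is $(\bar u,\bar v)$ such that $G\cap(G^{\bar v}\times G_{\bar u})$ has positive measure. Replace $G$ by this set. Now $H_1$ and $H_2$ are injective on Borel sets containing the projections of $G$, and $\nu_i(E)=|H_iE|$ defines finite measures there. Since $h$ is an isomorphism,
$$e^{S(u,v)}\,du\,dv=e^{S'(H_1u,H_2v)}\,d\nu_1(u)\,d\nu_2(v)\quad\text{on } G.$$
Let $e^{-\tau_i}$ be the density of the absolutely continuous part of $\nu_i$. Comparing absolutely continuous parts we get B almost everywhere on $G$. Finally discard the exceptional set, and the null sets of $u$ and $v$ that carry the singular parts. This gives C.
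\end{proof}

\section{From one piece to the whole manifold}

\subsection{Linear coordinates on the leaves}

\begin{lemma}\label{lin}
For $*\in\{s,u\}$ and $x\in M$ there are $C^1$ diffeomorphisms $\Lambda^*_x\colon W^*(x)\to E^*_x$ with the following properties.
\begin{itemize}
\item[i.] $\Lambda^*_x(x)=0$ and $D\Lambda^*_x(x)=\mathrm{Id}$.
\item[ii.] $\Lambda^*_{\phi^tx}\circ\phi^t=D\phi^t\circ\Lambda^*_x$.
\item[iii.] $\Lambda^*_x$ and its inverse depend continuously on $x$, in the $C^1$ topology on bounded sets.
\item[iv.] Suppose that $x$ has coordinates $(u_0,v_0)$ in a product chart, and let $y$ be the point of its unstable plaque with coordinates $(u,v_0)$. In type F
\begin{equation}\label{linF}
\omega(\Lambda^u_xy,\partial_v\Phi)=\partial_vS(u,v_0)-\partial_vS(u_0,v_0).
\end{equation}
In type D the vector $\Lambda^u_xy$ is a nonzero vector that does not depend on $u$, multiplied by
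\begin{equation}\label{linD}
\ell(u)=\int_{u_0}^ue^{S(a,v_0)}\,da.
\end{equation}
The symmetric formulas hold for $\Lambda^s_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider type F, with an adapted metric. For $y\in W^u_{loc}(x)$ and $z\in W^s_{loc}(x)$, the {\it temporal distance} $\Delta_x(y,z)$ is the small number such that $\phi^{\Delta_x(y,z)}W^s_{loc}(y)$ meets $W^u_{loc}(z)$. It is invariant under the flow as long as the points stay close. In any product chart it equals $\square S(u_0,u;v_0,v)$, where $(u_0,v)$ are the coordinates of $z$. Near $x$ define $\Lambda^u_x$ and $\Lambda^s_x$ by
$$\omega(\Lambda^u_xy,Z)=D_z\Delta_x(y,z)|_{z=x}\,Z,\qquad \omega(Y,\Lambda^s_xz)=D_y\Delta_x(y,z)|_{y=x}\,Y$$
for all $Y\in E^u_x$ and $Z\in E^s_x$. Then iv holds, and so does ii locally. Lemma \ref{mixed} gives i and the continuity in $x$. By compactness $\Lambda^*_x$ is a diffeomorphism from a ball of uniform size onto a set containing a ball of uniform size. Extend it to the whole leaf by
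$$\Lambda^u_x=D\phi^T\circ\Lambda^u_{\phi^{-T}x}\circ\phi^{-T},\qquad T\text{ large},$$
and symmetrically for $\Lambda^s_x$. The extension is a bijective local diffeomorphism and satisfies i--iv.

Consider type D. Let $e^u$ be a continuous unit field in $E^u$ and put
$$r=\log\|Df\,e^u\|,\qquad \rho_x(y)=\exp\sum_{n\geq1}\big(r(f^{-n}x)-r(f^{-n}y)\big).$$
Define $\Lambda^u_xy=(\int_x^y\rho_x)\,e^u(x)$, integrating with respect to oriented arc length. Properties i and ii are direct computations. Surjectivity and iii follow as above. Up to a constant factor, $\rho_x$ is the conditional density of $m$ on the unstable plaque, and this gives iv. Use $f^{-1}$ to define $\Lambda^s_x$.
\end{proof}

\subsection{Linearity spreads}

\begin{proposition}\label{spread}
Let $h$ be a factor map. Suppose that there are $\varepsilon>0$ and $\Gamma\subset M_0$, with $m(\Gamma)>0$, such that for each $x\in\Gamma$ there are linear isomorphisms $A^*_x\colon E^*_x\to E^*_{hx}$, $*\in\{s,u\}$, satisfying
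\begin{equation}\label{dual}
\omega'(A^u_x\,\cdot\,,A^s_x\,\cdot\,)=\pm\,\omega(\cdot,\cdot)\quad\text{on }E^u_x\times E^s_x
\end{equation}
and, for every $y\in\Gamma\cap W^*_\varepsilon(x)$,
\begin{equation}\label{linear}
hy=(\Lambda'^{\,*}_{hx})^{-1}A^*_x\Lambda^*_x\,y.
\end{equation}
Then $h$ agrees almost everywhere with a $C^1$ finite covering whose derivative preserves the stable and unstable bundles.
\end{proposition}

\begin{proof}
\noindent{\it Step I.} Almost every $x\in\Gamma$ is a density point of $\Gamma$ in both of its leaves. At such a point $A^*_x$ is the approximate derivative of $h|_{W^*(x)}$. Discard the other points of $\Gamma$, and shrink $\Gamma$ so that the sign in (\ref{dual}) is constant.

Let $M_1$ be the set of $x\in M_0$ such that $M_0$ has full measure in both leaves of $x$, and both approximate derivatives exist at $x$, are isomorphisms onto $E^*_{hx}$ and satisfy (\ref{dual}) with that sign. This set is measurable, invariant and of positive measure, so it has full measure. We keep the notation $A^*_x$ for these derivatives. Note that
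\begin{equation}\label{equiv}
A^*_{\phi^tx}\circ D\phi^t=D\psi^t\circ A^*_x .
\end{equation}

\noindent{\it Step II.} We claim that (\ref{linear}) holds for $\theta^*_r$-almost every pair $(x,y)$, for every $r$. Take $*=u$, the other case being symmetric. By (\ref{equiv}) and Lemma \ref{lin}.ii, the set of pairs in $M_1\times M_1$ for which (\ref{linear}) fails is invariant. Let $\theta$ be the restriction of $\theta^u_r$ to this set, and let $\|\theta\|$ be its mass. Its first marginal is absolutely continuous, so by mixing
$$\theta\{(x,y)\colon\phi^{-n}x\in\Gamma\}\to m(\Gamma)\|\theta\|.$$
On the other hand, for every continuous function $\chi$ we have
$$\limsup_n\int|1_\Gamma(\phi^{-n}x)-1_\Gamma(\phi^{-n}y)|\,d\theta\leq C\|1_\Gamma-\chi\|_{L^1(m)},$$
so this integral tends to zero. If $\|\theta\|>0$, then for large $n$ there is a pair violating (\ref{linear}) with $\phi^{-n}x\in\Gamma$ and $\phi^{-n}y\in\Gamma\cap W^u_\varepsilon(\phi^{-n}x)$. This contradicts the hypothesis.

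\medskip
\noindent{\it Step III.} We claim that $j(x)=(x,hx,A^u_x,A^s_x)$ agrees almost everywhere with a continuous map. By Step II, for almost every $x$ the map $h$ agrees almost everywhere on $W^u(x)$ with the diffeomorphism
$$H=(\Lambda'^{\,u}_{hx})^{-1}A^u_x\Lambda^u_x.$$
So for almost every $y\in W^u(x)$ we have $hy=Hy$ and $A^u_y=DH(y)$. Moreover $A^u_y$ {\it determines} $A^s_y$, by (\ref{dual}). Hence
$$j(y)=T^u(j(x),y),$$
where $T^u$ is continuous on local leaves by Lemma \ref{lin}.iii. Similarly $j(y)=T^s(j(x),y)$ for almost every $y\in W^s(x)$. Call $x$ {\it good} if both statements hold. Good points form an invariant set of full measure. By (\ref{equiv}), $j(\phi^tx)$ is a continuous function of $j(x)$ and $t$.

Take any product chart. By Fubini's theorem there is $(u_0,v_0)$ such that the points with coordinates $(u,v_0)$ are good for $u=u_0$ and for almost every $u$. Start at $\Phi(u_0,v_0,S(u_0,v_0))$ and move along the unstable plaque to $\Phi(u,v_0,S(u,v_0))$. Flow to $\Phi(u,v_0,0)$, move along the stable plaque to $\Phi(u,v,0)$, and flow to $\Phi(u,v,t)$. In type D omit the flow. For almost every $(u,v)$ this expresses $j\circ\Phi$ as a composition of continuous maps. Product charts cover $M$, so the claim follows.

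\medskip
\noindent{\it Step IV.} Replace $j$ by its continuous version. The measures $\theta^*_r$ have full support, so (\ref{linear}) now holds on every local leaf, and $h\phi^t=\psi^th$ holds everywhere. Thus $h$ is differentiable along stable leaves, unstable leaves and, in type F, orbits, and these derivatives are continuous on $M$. It follows that $h\circ\Phi$ has continuous partial derivatives. For the variable $u$ in type F, write
$$h\Phi(u,v,t)=\psi^{t-S(u,v)}h\Phi(u,v,S(u,v)).$$
So $h$ is $C^1$ and $Dh$ is invertible. A local diffeomorphism between closed connected manifolds is a finite covering.
\end{proof}

\section{Rigidity of contact flows}

\begin{theorem}\label{flows}
Let $h$ be a factor map between two contact Anosov flows with $C^1$ splitting, of any dimensions. The following are equivalent.
\begin{itemize}
\item[A.] The map $h$ is a Besov map.
\item[B.] The map $h$ preserves leaves.
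\item[C.] The map $h$ agrees almost everywhere with a $C^1$ finite covering, which satisfies $h^*\alpha'=\alpha$.
\end{itemize}
If $h$ is an isomorphism, this covering is a diffeomorphism.
\end{theorem}

\begin{proof}
Clearly C implies A, and A implies B by Proposition \ref{leaves}. Assume B and take the objects of Proposition \ref{piece}, with $U,V\subset\mathbb{R}^k$ and $U',V'\subset\mathbb{R}^{k'}$. Fix $(u_0,v_0)\in G^{**}$ and put
$$I=\{u\colon(u,v_0)\in G^*\},\qquad J=\{v\colon(u_0,v)\in G^*\}.$$
These sets have density one at $u_0$ and $v_0$. Write $u_0'=H_1u_0$ and $v_0'=H_2v_0$, and define covectors
$$\eta(u)=\partial_vS(u,v_0)-\partial_vS(u_0,v_0),\qquad \eta'(u')=\partial_vS'(u',v_0')-\partial_vS'(u_0',v_0').$$
By Lemma \ref{mixed} the maps $\eta$ and $\eta'$ are $C^1$ local diffeomorphisms.

\medskip
\noindent{\it Claim 1. The restrictions $H_1|_I$ and $H_2|_J$ do not send any set of positive measure into a null set.}

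Let $N\subset U'$ be a Borel null set. Since $h_*m=m'$, the set $\{(u,v)\in G\colon H_1u\in N\}$ is null. Every $u\in I$ has $|G_u|>0$, so $I\cap H_1^{-1}N$ is null. The proof for $H_2$ is the same.

\medskip
\noindent{\it Claim 2. The map $H_2$ agrees with a $C^1$ map $\hat H_2$ on a set of density one at $v_0$.}

For $u\in I$ consider the $C^1$ functions
$$F_u(v)=\square S(u_0,u;v_0,v),\qquad F'_u(v')=\square S'(u_0',H_1u;v_0',v').$$
Their differentials at $v_0$ and $v_0'$ are $\eta(u)$ and $\eta'(H_1u)$. By (\ref{match})
\begin{equation}\label{FF}
F'_u\circ H_2=F_u\quad\text{on }G_{u_0}\cap G_u,
\end{equation}
and this set has density one at $v_0$. The preimage of a hyperplane under $\eta'$ is null. So by Claim 1 there are $u_1,\dots,u_{k'}\in I$ such that the covectors $\eta'(H_1u_i)$ form a basis. Put $F=(F_{u_i})_i$ and $F'=(F'_{u_i})_i$. Then $F'$ is invertible near $v_0'$. Since $H_2$ is continuous, we can take $\hat H_2=(F')^{-1}\circ F$.

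\medskip
\noindent{\it Claim 3. We have $k=k'$, the map $L=D\hat H_2(v_0)$ is invertible, and}
\begin{equation}\label{eta}
\eta'(H_1u)\circ L=\eta(u)\quad\text{for every }u\in I.
\end{equation}

By (\ref{FF}) the $C^1$ functions $F'_u\circ\hat H_2$ and $F_u$ agree on a set of density one at $v_0$. So they have the same differential there, which is (\ref{eta}). Since $|I|>0$, the covectors $\eta(u)$ span the dual of $\mathbb{R}^k$. Hence $L$ is injective and $k\leq k'$. If $k<k'$ the image of $\hat H_2$ would be null, against Claim 1.

\medskip
Let $x=\Phi(u_0,v_0,t)$. Let $A^s_x\colon E^s_x\to E^s_{hx}$ be the map with matrix $L$ in the frames $\partial_v\Phi$ and $\partial_v\Phi'$. By Claim 2 it is the approximate derivative of $h|_{W^s(x)}$ at $x$. Define $A^u_x$ by (\ref{dual}), with the plus sign. Let $y$ be a point of the unstable plaque of $x$ whose first coordinate is in $I$. By Proposition \ref{piece} the point $hy$ lies in the unstable plaque of $hx$. By (\ref{linF}) and (\ref{eta})
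$$\omega'(\Lambda'^{\,u}_{hx}hy,A^s_xZ)=\omega(\Lambda^u_xy,Z)\quad\text{for all }Z\in E^s_x,$$
that is, $\Lambda'^{\,u}_{hx}hy=A^u_x\Lambda^u_xy$.

Now exchange the roles of $u$ and $v$. We obtain a linear map $B$ such that $\Lambda'^{\,s}_{hx}hz=B\Lambda^s_xz$ for all $z$ in the stable plaque of $x$ with second coordinate in $J$. So $B$ is also the approximate derivative of $h|_{W^s(x)}$ at $x$, and $B=A^s_x$.

Thus Proposition \ref{spread} applies to $\Gamma=\Phi(G^{**}\times[-\delta,\delta])$, for small $\delta$ and $\varepsilon$. The resulting covering preserves the Reeb field and the contact distribution $E^s\oplus E^u$, so $h^*\alpha'=\alpha$. A covering that is injective on a set of full measure has degree one.
\end{proof}

\begin{corollary}\label{surf}
Let $N$ and $N'$ be closed negatively curved Riemannian manifolds whose geodesic flows, with the Liouville measures, are isomorphic by a Besov map. Then $N$ and $N'$ are isometric in each of the following cases.
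\begin{itemize}
\item[A.] Both are surfaces.
\item[B.] One is locally symmetric, and the other is locally symmetric or strictly $1/4$-pinched.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{flows} the geodesic flows are $C^1$ conjugate. Closed negatively curved surfaces with $C^1$ conjugate geodesic flows are isometric, by Croke \cite{croke} and Otal \cite{otal}. By Besson, Courtois and Gallot \cite{bcg} the same holds in higher dimensions when one of the manifolds is locally symmetric.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{flows} holds without the $C^1$ assumption on the splitting. The proof uses it to differentiate the temporal distance.
\end{remark}

\vspace{1cm}
\centerline{\bf II. LOSING CONTACT.}
\addcontentsline{toc}{part}{II. LOSING CONTACT.}
\vspace{5mm}

\section{Thin rectangles}\label{cocycle}

From now on $f$ is of type D. We call $f$ {\bf nonlinear} if its periodic orbits do not all have the same unstable Lyapunov exponent. By \cite{llave} this happens exactly when $f$ is not smoothly conjugate to an automorphism of $\mathbb{T}^2$. If $f$ is nonlinear then so is $f^{-1}$.

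The function $S$ is now only known to be H\"older, so we cannot differentiate (\ref{match}). We will see instead that the difference quotients of $S$ blow up, and that their {\it leading term} is linear in the coordinate (\ref{linD}).

Let $e^u$ and $r$ be as in the proof of Lemma \ref{lin}, for the flat metric, and put $r_n=\sum_{0\leq i<n}r\circ f^i$. The curvature $\kappa$ of the unstable leaves satisfies
$$\kappa\circ f^n=e^{-3r_n}\Big(\kappa\det Df^n+\det\big(Df^ne^u,D^2f^n(e^u,e^u)\big)\Big).$$
This is a fibre contraction with $C^{1+\gamma}$ coefficients and rate $O(e^{-3r_n})$. Since area is preserved, $\|(Df^n)^{-1}\|=O(e^{r_n})$. So for large $n$ the rate multiplied by $\|(Df^n)^{-1}\|^{1+\gamma}$ is smaller than one at every point. By the $C^r$ section theorem \cite{hps,psw} the function $\kappa$ is $C^{1+\gamma}$. The derivative $dr(e^u)$ is a smooth function of $(x,e^u,\kappa)$, so it is $C^{1+\gamma}$ too.

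Define a $C^{1+\gamma}$ form $\beta$ and a $\gamma$-H\"older function $K$ by
$$\beta|_{E^u}=dr|_{E^u},\qquad\beta|_{E^s}=0,\qquad d\beta=K\omega.$$
Note that $\int K\,dm=0$. Put
$$k_n(x)=\sum_{i=0}^nK(f^{-i}x),\qquad J_n(x)=\|Df^{-n}|_{E^s_x}\|.$$
In a product chart let $R=\Phi([u_0,u]\times[v_0,v])$, oriented as in $\int_{u_0}^u\int_{v_0}^v$. Its corners are $x=\Phi(u_0,v_0)$, $y=\Phi(u,v_0)$, $z=\Phi(u_0,v)$ and $w=\Phi(u,v)$. Stokes' theorem on $f^nR$ gives
\begin{equation}\label{stokes}
\int_RK\circ f^n\,\omega=r(f^ny)-r(f^nx)+r(f^nz)-r(f^nw).
\end{equation}

\begin{lemma}\label{series}
We have $\displaystyle\square S(u_0,u;v_0,v)=\sum_{n\in\mathbb{Z}}\int_RK\circ f^n\,\omega$.
\end{lemma}
\begin{proof}
Up to a factor that depends only on $v$, the function $e^S$ is the product of $\|\partial_u\Phi\|$ and the conditional density of $m$ on unstable plaques. The contribution of the conditional density to $\square S$ is $\log\rho_z(w)-\log\rho_x(y)$. This is the sum of the right side of (\ref{stokes}) over $n<0$. The quotient $\|\partial_u\Phi(u,v)\|/\|\partial_u\Phi(u,v_0)\|$ is the Jacobian of the stable holonomy from $y$ to $w$, that is,
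$$\exp\sum_{n\geq0}\big(r(f^ny)-r(f^nw)\big).$$
The same holds from $x$ to $z$. So $\log\|\partial_u\Phi\|$ contributes the sum over $n\geq0$.
\end{proof}

\begin{lemma}\label{thin}
Fix a product chart and $C_0>0$. If $|v-v_0|\leq C_0/J_n(x)$ then
$$\square S(u_0,u;v_0,v)=(v-v_0)\,k_n(x)\,\ell(u)+O\big(1/J_n(x)\big),$$
uniformly in $n$, $u_0$, $u$, $v_0$ and $v$. Here $\ell$ is given by (\ref{linD}).
\end{lemma}
\begin{proof}
Write $J_n=J_n(x)$ and let $\mu<1$ be a contraction rate for both bundles. We split the series of Lemma \ref{series} in three parts.

For $i>0$ the stable sides of $f^iR$ have length $O(\mu^i/J_n)$. Since $r$ is Lipschitz, (\ref{stokes}) shows that these terms add up to $O(1/J_n)$.

For $0\leq i\leq n$, Lemma \ref{lin} shows that the stable side of $f^{-i}R$ through $f^{-i}x$ has length $O(J_i/J_n)=O(\mu^{n-i})$. The unstable segments of $f^{-i}R$ have length $O(\mu^i)$. So the diameter of $f^{-i}R$ is $O(\mu^i+\mu^{n-i})$. Since $K$ is H\"older,
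$$\sum_{i=0}^n\int_RK\circ f^{-i}\,\omega=\big(k_n(x)+O(1)\big)\int_R\omega.$$
Moreover $\int_R\omega=(v-v_0)\ell(u)+O(J_n^{-1-\gamma})$ and $k_n(x)=O(n)=O(J_n^\gamma)$. So this part gives the main term, with error $O(1/J_n)$.

By bounded distortion and invariance of area, the unstable sides of $f^{-n}R$ have length $O(1/J_n)$. For $i>n$ those of $f^{-i}R$ have length $O(\mu^{i-n}/J_n)$. By (\ref{stokes}) the remaining terms add up to $O(1/J_n)$.
\end{proof}

\begin{lemma}\label{unbounded}
Let $f$ be nonlinear and let $m(\Gamma)>0$. For almost every $x$ there is a sequence $n\to\infty$ along which $f^{-n}x\in\Gamma$ and $|k_n(x)|\to\infty$.
\end{lemma}
\begin{proof}
\noindent{\it Step I.} We claim that $K$ is not of the form $\zeta\circ f-\zeta$ with $\zeta\in L^2(m)$. Otherwise the series of Lemma \ref{series} telescopes, and by mixing its sum is zero for every $R$. By (\ref{stokes}) this means that the prescriptions
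\begin{align*}
P(y)-P(x)&=\sum_{n\geq1}\big(r(f^{-n}y)-r(f^{-n}x)\big)&&\text{for }y\in W^u(x),\\
P(z)-P(x)&=-\sum_{n\geq0}\big(r(f^nz)-r(f^nx)\big)&&\text{for }z\in W^s(x)
\end{align*}
are consistent around small rectangles. They define a function $P$ in each product chart up to an additive constant, and hence a function $P$ on the universal cover $\mathbb{R}^2$.

Let $\tilde f$ be a lift of $f$. The function $P\circ\tilde f-P-r$ is constant along both foliations, so it is constant. For the same reason $P(\cdot+p)-P$ is a constant $\chi(p)$ for each $p\in\mathbb{Z}^2$. The map $\chi$ is additive, and the previous identity gives $\chi\circ f_*=\chi$. The matrix $f_*$ is hyperbolic, so $\chi=0$. Thus $P$ descends to $\mathbb{T}^2$ and $r$ is cohomologous to a constant. This contradicts nonlinearity.

\medskip
\noindent{\it Step II.} A H\"older function of zero mean that is not a coboundary satisfies the central limit theorem with positive variance \cite[Chapter 4]{pp}. So $m\{|k_n|\leq L\}\to0$ for every $L$. If the lemma failed, there would be $L$ and a set $Z$ of positive measure such that $|k_n|\leq L$ on $Z\cap f^n\Gamma$ for all $n$. But $m(Z\cap f^n\Gamma)\to m(Z)m(\Gamma)>0$.
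\end{proof}

\section{Rigidity of nonlinear maps}

\begin{theorem}\label{maps}
Let $f$ and $g$ be $C^\infty$ area preserving Anosov diffeomorphisms of $\mathbb{T}^2$, at least one of them nonlinear. For an isomorphism $h$ from $f$ to $g$ the following are equivalent.
\begin{itemize}
\item[A.] The map $h$ is a Besov map.
\item[B.] The map $h$ preserves leaves.
\item[C.] The map $h$ agrees almost everywhere with a $C^\infty$ diffeomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
Again we only need to show that B implies C. Take the objects of Proposition \ref{piece}. Its conclusions also hold for $h^{-1}$, with the set $(H_1\times H_2)(G)$ and the maps $H_i^{-1}$, and we will use B only through these conclusions. So we may assume that $f$ is nonlinear.

We identify $G$ with $\Phi(G)$. We write $a\asymp b$ if $a/b$ is bounded above and below independently of $n$. Since the $\tau_i$ are bounded, the maps $H_i$ change Lebesgue measure by a bounded factor. Choose $c>0$ such that
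$$G_1=\{(u,v)\in G\colon|G_u|\geq c\}$$
has positive measure. Fix $x=(u_0,v_0)\in G^{**}$ that satisfies the conclusion of Lemma \ref{unbounded} for $G_1$, and let $n$ run along the corresponding sequence. Put
$$I=\{u\colon(u,v_0)\in G^*\},\qquad J_n=J_n(x),\qquad J_n'=J_n'(hx),$$
and fix $u_1,u_2\in I\setminus\{u_0\}$.

\medskip
\noindent{\it Step I.} We look for rectangles with corners in $G$ that are thin at the same scale for $f$ and for $g$. Take the part of $G$ in the stable plaque of $f^{-n}x$ and apply $f^n$. For large $n$ we get a subset $D_n$ of the stable plaque of $x$, which we regard as a subset of $V$. By bounded distortion $|D_n|\asymp1/J_n$, and $D_n$ lies within $O(1/J_n)$ of $v_0$. Put
$$E_n=D_n\cap G_{u_0}\cap G_{u_1}\cap G_{u_2}.$$
The three slices have density one at $v_0$, so $|E_n|\asymp1/J_n$ for large $n$. Thus $|H_2E_n|\asymp1/J_n$.

We now compute $|H_2E_n|$ in a second way. The set $f^{-n}E_n\subset G$ has length $\asymp1$. So $hf^{-n}E_n$ is a subset of length $\asymp1$ of the stable plaque of $g^{-n}hx$. Its image under $g^n$ is $hE_n$. Therefore $|H_2E_n|\asymp1/J_n'$, and $H_2E_n$ lies within $O(1/J_n')$ of $H_2v_0$.

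We conclude that $J_n'\asymp J_n$. We can also choose $v_n\in E_n$ such that
$$|v_n-v_0|\asymp1/J_n,\qquad|H_2v_n-H_2v_0|=O(1/J_n').$$

\medskip
\noindent{\it Step II.} Let $\ell$ and $\ell'$ be the coordinates (\ref{linD}) based at $x$ and $hx$. Apply Lemma \ref{thin} to both sides of (\ref{match}), with $u=u_i$ and $v=v_n$, and multiply by $J_n$. We get
$$a_n\ell(u_i)=a_n'\ell'(H_1u_i)+O(1),\qquad i=1,2,$$
where the numbers
$$a_n=J_n(v_n-v_0)k_n(x),\qquad a_n'=J_n(H_2v_n-H_2v_0)k_n'(hx)$$
do not depend on $i$. Since $|a_n|\to\infty$,
$$\ell(u_i)=\lim_n\frac{a_n'}{a_n}\,\ell'(H_1u_i),\qquad i=1,2.$$
As $\ell(u_i)\neq0$, the quotients $\ell'(H_1u_i)/\ell(u_i)$ are nonzero and equal. The points $u_1$ and $u_2$ were arbitrary. So there is a constant $A\neq0$ with
$$\ell'(H_1u)=A\,\ell(u)\quad\text{for every }u\in I.$$
By Lemma \ref{lin}.iv this is (\ref{linear}) for $*=u$, with a suitable isomorphism $A^u_x$. The same argument for $f^{-1}$ and $g^{-1}$ gives (\ref{linear}) for $*=s$, at almost every $x\in G^{**}$.

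\medskip
\noindent{\it Step III.} By Step II the maps $H_1$ and $H_2$ agree with $C^1$ diffeomorphisms on sets of density one at $u_0$ and $v_0$. By Proposition \ref{piece}.C the derivatives of these diffeomorphisms at $u_0$ and $v_0$ have absolute values $e^{-\tau_1(u_0)}$ and $e^{-\tau_2(v_0)}$. So Proposition \ref{piece}.B is exactly (\ref{dual}).

Proposition \ref{spread} now applies to a subset of $G^{**}$ of full measure. Hence $h$ agrees almost everywhere with a $C^1$ covering. It has degree one, since $h$ is an isomorphism. Finally a $C^1$ conjugacy between $C^\infty$ Anosov diffeomorphisms of $\mathbb{T}^2$ is $C^\infty$ \cite{llave}.
\end{proof}

\section{Exotic automorphisms of linear maps}

The nonlinearity in Theorem \ref{maps} cannot be dropped. The examples come from classical symbolic dynamics.

\begin{proposition}[Exotic Besov isomorphisms]\label{exotic}
Let $f$ be a hyperbolic automorphism of $\mathbb{T}^2$. There is an isomorphism $h$ from $f$ to itself with $\osc_h(t)=O(t^{1/2})$ that does not agree almost everywhere with any continuous map.
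\end{proposition}
\begin{proof}
Take a Markov partition by small parallelograms \cite{aw}. It gives an isomorphism $\pi$ from a mixing subshift of finite type $\Sigma$, with its measure of maximal entropy, to $(\mathbb{T}^2,f,m)$. A homeomorphism $\xi$ of $\Sigma$ that commutes with the shift preserves this measure. So $h_\xi=\pi\xi\pi^{-1}$ is an isomorphism from $f$ to itself. The homomorphism $\xi\mapsto h_\xi$ is injective, because the measure has full support.

Let $\lambda>1$ be the spectral radius of $f$. Since $\xi$ is a block code, two points with the same itinerary from time $-n$ to time $n$ have images at distance $O(\lambda^{-n})$. The boundary of the corresponding partition consists of $O(n)$ segments of total length $O(\lambda^n)$. Hence
$$\osc_{h_\xi}(t)=O(\lambda^{-n}+\lambda^nt),$$
and we choose $n$ with $\lambda^{-n}$ comparable to $t^{1/2}$.

Suppose that every $h_\xi$ has a continuous version. These versions are homeomorphisms that commute with $f$, so they are affine by Adler and Palais \cite{ap}. Their linear parts commute with $f$, and therefore with each other. So the group of all $\xi$ is solvable. But it contains a free group of rank two, by Boyle, Lind and Rudolph \cite{blr}.
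\end{proof}

\begin{remark}
Suspend this example with a constant roof. We get a discontinuous Besov automorphism of a volume preserving Anosov flow with $C^\infty$ splitting. So the contact hypothesis in Theorem \ref{flows} cannot simply be dropped either.
\end{remark}

\end{document}
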